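\documentclass{amsart}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,hyperref}
\newcommand{\ach}{\mathrm{CH}}
\newcommand{\ch}{\underline{\mathrm{CH}}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\title{Lefschetz properties of Chow rings of matroids in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine when the Chow ring of a matroid has the Lefschetz properties over an infinite field of characteristic $p\geq5$. The answer depends only on the rank $r$: the hard Lefschetz property holds if and only if $r\leq p+2$, and the weak Lefschetz property holds if and only if $r\leq 2p+3$. The same method applies to augmented Chow rings and to the cohomology of $\overline{\mathcal M}_{0,n}$. For hard Lefschetz we also classify all matroids in characteristic $2$, and all matroids of rank other than $7$ in characteristic $3$. In every characteristic we find the ranks in which all matroids satisfy hard Lefschetz in degree one.
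\end{abstract}

\maketitle

\section{Introduction}

The Chow ring $\ch(M)$ of a loopless matroid $M$ is defined over the integers \cite{FY}. Adiprasito, Huh and Katz \cite{AHK} proved that it satisfies Poincar\'e duality over $\mathbb Z$, and the hard Lefschetz theorem over $\mathbb R$. Their proof of the latter goes through the Hodge--Riemann relations, which have no meaning in positive characteristic. This leaves the question of the fields over which hard Lefschetz holds.

Let $A=\bigoplus_{i=0}^dA^i$ be a graded algebra over a field $K$, with $A^d\neq0$. We say that $A$ has the \textit{hard Lefschetz property} (HL) if for some $\ell\in A^1$ all the maps
\[ \ell^{d-2i}:A^i\longrightarrow A^{d-i},\qquad 0\leq i\leq d/2, \]
are bijective. It has the \textit{weak Lefschetz property} (WL) if for some $\ell\in A^1$ all the maps $\ell:A^i\to A^{i+1}$ have maximal rank.

Reducing determinants modulo $p$, one sees from \cite{AHK} that $\ch(M)$ has HL in all but finitely many characteristics. This argument does not identify the exceptional primes, nor does it bound them in terms of the rank. The corresponding problem has been studied for flag varieties by Patimo \cite{Pat}, and for monomial complete intersections by Cook \cite{Cook} and by Lundqvist and Nicklasson \cite{LN}. Lefschetz theorems for simplicial spheres are known in characteristic $2$ \cite{PP,APP}, but they use generic linear relations, whereas those of $\ch(M)$ are fixed. For Chow rings of matroids we know of no earlier answer, proved or conjectured.

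\subsection{Main results}
We work with the ring $A(M,\G)$ attached to a matroid $M$ and a building set $\G$, recalled in Section \ref{secmatroids}. Its top degree is $d=\rk M-1$. We call $\G$ \textit{flagged} if it contains a chain with one flat of each rank $1,\dots,\rk M$. Throughout, $K$ is an infinite field of characteristic $p>0$, and all rings have coefficients in $K$ unless stated otherwise.

\begin{restatable}{theorem}{thmmain}\label{thm1}
Let $p\geq5$ and let $\G$ be a flagged building set. Then:
\begin{enumerate}
\item $A(M,\G)$ has HL if and only if $d\leq p+1$.
\item $A(M,\G)$ has WL if and only if $d\leq 2p+2$.
\end{enumerate}
\end{restatable}

The three principal examples are as follows. Here $M$ is any loopless matroid of rank $r$, realizable or not, and $p\geq5$.
\begin{center}
\begin{tabular}{lccc}
\toprule
ring & $d$ & HL holds iff & WL holds iff\\
\midrule
Chow ring $\ch(M)$ & $r-1$ & $r\leq p+2$ & $r\leq 2p+3$\\
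augmented Chow ring $\ach(M)$ & $r$ & $r\leq p+1$ & $r\leq 2p+2$\\
$H^{2\bullet}(\overline{\mathcal M}_{0,n};K)$ & $n-3$ & $n\leq p+4$ & $n\leq 2p+5$\\
\bottomrule
\end{tabular}
\end{center}

Over $\mathbb Z$, the product $\Delta(\ell)$ of the determinants of the maps $\ell^{d-2i}$ is an integer polynomial in the coordinates of $\ell$. It vanishes identically over $K$ exactly when HL fails. Thus we get the following.

\begin{corollary}
For a flagged building set, a prime $p\geq5$ divides all coefficients of $\Delta$ if and only if $p\leq d-2$. In particular, every such prime divides $\Delta(\ell)$ for every integral ample class $\ell$.
\end{corollary}

The two smallest primes behave less regularly.

\begin{restatable}{theorem}{thmsmall}\label{thm2}
Let $\G$ be a flagged building set.
\begin{enumerate}
\item For $p=2$, HL holds if $d\leq3$ or $d=5$, and fails if $d\geq6$.
\item For $p=3$, HL holds if $d\leq4$, and fails if $d=5$ or $d\geq7$.
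\item For $p\in\{2,3\}$, WL holds if $d\leq2p+2$, and fails if $d=11$ or $d\geq13$.
\end{enumerate}
\end{restatable}

In the case missing from (1), the answer depends on the matroid.

\begin{restatable}{theorem}{thmfive}\label{thm3}
Let $p=2$ and $\rk M=5$. Call a flat of rank $3$ odd if it lies in an odd number of hyperplanes. Then $\ch(M)$ fails HL if and only if there is a nonempty family $\mathcal O$ of odd flats such that every hyperplane contains an even number of members of $\mathcal O$.
\end{restatable}

For example, the uniform matroid $U_{5,n}$ has HL in characteristic $2$ exactly when $n$ is odd. If $n$ is odd there are no odd flats, and if $n$ is even we can take for $\mathcal O$ all triples containing a fixed pair.

The applications to log-concavity in \cite{AHK} use the Hodge--Riemann relations in degree one. In that degree, hard Lefschetz survives in arbitrarily large rank. Put
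\[ \mathcal N_p=\{ap^e \mid 1\leq a<p,\ e\geq0\}. \]

\begin{restatable}{theorem}{thmone}\label{thm4}
Let $r\geq3$. Say that a matroid $M$ of rank $r$ has HL in degree one if $\ell^{r-3}:\ch^1(M)\to\ch^{r-2}(M)$ is bijective for some $\ell\in\ch^1(M)$.
\begin{enumerate}
\item If $r-2\in\mathcal N_p$, then every matroid of rank $r$ has HL in degree one.
\item If $r-2\notin\mathcal N_p$, then the projective geometry of rank $r$ over $\mathbb F_p$ does not.
\item If $r-2\notin\mathcal N_p$ and $r-1\notin\mathcal N_p$, then no matroid of rank $r$ does.
\end{enumerate}
\end{restatable}

Together these results give an answer that is valid for all primes.

\begin{restatable}{corollary}{corall}\label{corall}
The Chow rings of all loopless matroids of rank $r$ have HL in characteristic $p$ if and only if $r\leq p+2$ or $(p,r)=(2,6)$.
\end{restatable}

\begin{remark}
A few cases for Chow rings remain unclassified. For HL the only one is $p=3$, $r=7$, where we show only that the property can fail. For WL they are $p=2$ with $d\in\{7,8,9,10,12\}$, and $p=3$ with $d\in\{9,10,12\}$.
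\end{remark}

Both directions of Theorem \ref{thm1} come from tensor products indexed by nested sets. For the positive direction we degenerate the ring to a sum of tensor products of truncated polynomial rings. The monomial basis we use is due to Feichtner and Yuzvinsky \cite{FY}, and its partition into products of chains appears in \cite{ANR}. Lifting Lefschetz properties from an initial ideal is an idea of Wiebe \cite{Wiebe}. For the negative direction we combine the additivity of $\ell\mapsto\ell^p$, a familiar obstruction for monomial algebras \cite{Cook}, with the product structure of boundary strata. The $p$-th power of every divisor class vanishes on a product of factors of dimension less than $p$. For $p\geq5$ the two bounds meet.

\section{Preliminaries}

\subsection{Matroids and their Chow rings}\label{secmatroids}

Let $M$ be a loopless matroid of rank $d+1$ on a ground set $E$. A set $\G$ of nonempty flats is a \textit{building set} if for every nonempty flat $X$ the join map
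\[ [\emptyset,G_1]\times\dots\times[\emptyset,G_s]\longrightarrow[\emptyset,X] \]
is an isomorphism of posets, where $G_1,\dots,G_s$ are the maximal members of $\G$ contained in $X$. These are the \textit{factors} of $X$. We always assume $E\in\G$. A subset $S\subseteq\G$ is \textit{nested} if no antichain in $S$ with at least two elements has its join in $\G$. We use two standard facts \cite[Section 2]{FK}:
\begin{itemize}
\item[(N1)] If $G,G'\in\G$ intersect, then $G\vee G'\in\G$.
\item[(N2)] A nested antichain is the set of factors of its join. In particular, the rank of the join is the sum of the ranks.
\end{itemize}

\begin{definition}[\cite{FY}]
For $H\in\G$ put $h_H=\sum_{G\in\G,\,G\supseteq H}z_G$. The ring $A(M,\G)$ is the quotient of the polynomial ring in the variables $z_G$, $G\in\G$, by the monomials $\prod_{G\in S}z_G$ for non-nested $S$ and the linear forms $h_H$ for $\rk H=1$.
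\end{definition}

The classes $h_H$ with $\rk H\geq2$ span $A^1$. Up to sign they are the simplicial generators of \cite{BES}. The rings in the introduction arise in this way.
\begin{itemize}
\item If $\G$ consists of all nonempty flats, we get $\ch(M)$.
\item The ring $\ach(M)$ comes from the free coextension of $M$ by an element $e$, which has rank $\rk M+1$. The building set consists of the singletons and the sets $F\cup e$, for $F$ a flat of $M$; see \cite{EHL,MM}.
\item The ring $H^{2\bullet}(\overline{\mathcal M}_{0,n})$ comes from the lattice of partitions of $\{1,\dots,n-1\}$. The building set consists of the partitions with exactly one nonsingleton block \cite{DCP,FY}.
\end{itemize}
All three building sets are flagged. In the last case, take the blocks $\{1,2\}\subset\{1,2,3\}\subset\cdots$.

For a nested set $S\subseteq\G\setminus\{E\}$ and $G\in S\cup\{E\}$, put
\[ e_G=\rk G-\rk\bigvee\{F\in S\mid F\subsetneq G\}\geq1. \]
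By (N1) the poset $S\cup\{E\}$ is a rooted tree, and so (N2) gives
\begin{equation}\label{eqsum}
\sum_{G\in S\cup\{E\}}e_G=d+1.
\end{equation}
A monomial is \textit{standard of type $S$} if it has the form
\[ z_E^{m_E}\prod_{G\in S}z_G^{m_G},\qquad 0\leq m_E<e_E,\qquad 1\leq m_G<e_G\ \text{ for } G\in S. \]
We need the following consequences of the Gr\"obner basis of Feichtner and Yuzvinsky. They hold over $\mathbb Z$, hence over every field.

\begin{prop}[{\cite[Theorem 2 and Corollary 1]{FY}}]\label{propFY}
The standard monomials form a basis of $A(M,\G)$. For a suitable lexicographic order, every other monomial is a linear combination of smaller standard monomials of the same degree. Moreover, for $F\subsetneq H$ in $\G$ we have
\begin{equation}\label{eqrel}
h_H^{\rk H}=0\qquad\text{and}\qquad z_F\,h_H^{\rk H-\rk F}=0.
\end{equation}
\end{prop}

\subsection{Poincar\'e duality and pullback maps}

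Here $\G$ consists of all nonempty flats. The map $\deg:\ch^d(M)\to\mathbb Z$ is normalized by $\deg((-z_E)^d)=1$. The pairing $(a,b)\mapsto\deg(ab)$ is perfect over $\mathbb Z$ \cite[Theorem 6.19]{AHK}, and hence over $K$. Put
\[ \alpha_M=-z_E,\qquad \beta_M=\sum_{H\neq\emptyset}z_H, \]
where the sum includes $H=E$. We write $M^F$ and $M_F$ for the restriction to $F$ and the contraction by $F$.

\begin{prop}[{\cite[Section 2]{BHMPW}}]\label{proppull}
For a nonempty proper flat $F$ there is a graded ring homomorphism
\[ \varphi_F:\ch(M)\longrightarrow\ch(M^F)\otimes\ch(M_F) \]
such that $\deg(z_Fy)=(\deg\otimes\deg)(\varphi_F(y))$ for all $y\in\ch^{d-1}(M)$. For a nonempty proper flat $G$ it is given by
\[ \varphi_F(z_G)=\begin{cases}
z_G\otimes1 & \text{if } G\subsetneq F,\\
-\alpha_{M^F}\otimes1-1\otimes\beta_{M_F} & \text{if } G=F,\\
1\otimes z_{G\setminus F} & \text{if } G\supsetneq F,\\
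0&\text{otherwise.}\end{cases} \]
\end{prop}

This is stated over $\mathbb Q$ in \cite{BHMPW}. The formulas are integral and the rings are torsion-free, so it holds over $\mathbb Z$ and over $K$.

\subsection{Monomial complete intersections}

Consider
\[ B=K[y_0,\dots,y_k]/(y_0^{a_0+1},\dots,y_k^{a_k+1}),\qquad D=a_0+\dots+a_k,\qquad \lambda=y_0+\dots+y_k. \]
The ring $B$ satisfies Poincar\'e duality with top degree $D$, and its Hilbert function is symmetric and unimodal. The next lemma is known, see \cite{Cook}. We include a proof because the exact bounds matter.

\begin{lemma}\label{lemCI}
\begin{enumerate}
\item If $k=0$ or $D<p$, then $\lambda$ is a hard Lefschetz element of $B$.
\item If $k\leq1$ or $D\leq2p-2$, then $\lambda$ is a weak Lefschetz element of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cases $k=0$ and $D=0$ are clear. Define an operator $f=f_0+\dots+f_k$, where $f_j$ acts on the $j$-th tensor factor by $y_j^n\mapsto n(a_j-n+1)y_j^{n-1}$. Then $f\lambda-\lambda f$ acts on $B^i$ as the scalar $D-2i$.

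(1) Suppose $D<p$. If $v\in B^u$ and $fv=0$, then
\[ f\lambda^sv=s(D-2u-s+1)\lambda^{s-1}v, \]
and the scalar is nonzero for $1\leq s\leq D-2u$. We claim that for $i\leq D/2$ the space $B^i$ is spanned by the vectors $\lambda^{i-u}v$ with $u\leq i$ and $v\in B^u\cap\ker f$. Indeed, if this holds for $i-1$, then $f\lambda$ is invertible on $B^{i-1}$, so $B^i=\lambda B^{i-1}+(B^i\cap\ker f)$. The operator $f^{D-2i}\lambda^{D-2i}$ multiplies each of these spanning vectors by a nonzero scalar. Hence $\lambda^{D-2i}$ is injective on $B^i$, and so it is bijective onto $B^{D-i}$.

(2) If $k=1$, then $B/\lambda B$ vanishes above degree $\min(a_0,a_1)$. So $\lambda:B^i\to B^{i+1}$ is surjective for $2i+1\geq D$, and duality gives injectivity in the remaining degrees.

Now suppose $D\leq2p-2$, and put $i=\lfloor(D-1)/2\rfloor\leq p-2$. If $v\in B^i$ and $\lambda v=0$, then
\[ \lambda f^sv=-s(D-2i+s-1)f^{s-1}v. \]
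For $1\leq s\leq i$, both $s$ and $D-2i+s-1$ lie between $1$ and $p-1$. Hence $\lambda^if^iv$ is a nonzero scalar times $v$. Since $f^iv\in B^0$, we get $v\in K\lambda^i$. But $\lambda^{i+1}\neq0$, because $i+1\leq\min(D,p-1)$. Thus $v=0$.

A nonzero element of degree less than $i$ has a nonzero multiple in degree $i$. So $\lambda$ is injective in all degrees up to $i$, and duality gives surjectivity in the remaining degrees.
\end{proof}

\subsection{Notation}

We abbreviate $A=A(M,\G)$ and write $z_S=\prod_{G\in S}z_G$. A statement holds for \textit{generic} $\ell$ if it holds on a nonempty Zariski open subset of $A^1$. Since $K$ is infinite, finitely many such statements hold simultaneously for some $\ell$.

\section{Construction of Lefschetz elements}\label{secpos}

In this section the building set need not be flagged. Let $S\subseteq\G\setminus\{E\}$ be a nested set with $k$ elements such that $e_G\geq2$ for all $G\in S$. The standard monomials of type $S$ are the products of $z_S$ with the monomials of
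\[ B_S=K[z_E]/(z_E^{e_E})\otimes\bigotimes_{G\in S}K[z_G]/(z_G^{e_G-1}). \]
We call $B_S$ a \textit{block}, and write $\lambda_S$ for the sum of its $k+1$ variables. By \eqref{eqsum}, the top degree of $B_S$ is $d-2k$. Proposition \ref{propFY} gives a decomposition of vector spaces
\begin{equation}\label{eqblocks}
A^i\simeq\bigoplus_S B_S^{\,i-|S|}.
\end{equation}
Every summand is centered at $d/2$. Hence the Hilbert function of $A$ is symmetric and unimodal. In particular, WL means that $\ell:A^i\to A^{i+1}$ is injective for $2i+1\leq d$ and surjective for $2i+1\geq d$.

\begin{lemma}\label{lemdeg}
Fix $i,j\geq0$ with $i+j\leq d$. Suppose that
\[ \lambda_S^j:B_S^{\,i-|S|}\longrightarrow B_S^{\,i+j-|S|} \]
is injective for every block. Then $\ell^j:A^i\to A^{i+j}$ is injective for generic $\ell$. The same holds for surjectivity.
\end{lemma}
\begin{proof}
Choose positive integer weights $w_G$ that induce the order of Proposition \ref{propFY} on the monomials of each degree at most $d+1$. Write $w(\mu)$ for the weight of a monomial $\mu$. For $t\in K^\times$, consider
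\[ \ell_t=\sum_{G\in\G}t^{w_G}z_G \]
and the basis of $A$ formed by the elements $\mu_t=t^{w(\mu)}\mu$, for $\mu$ standard.

If $z_G\mu$ is standard, then $t^{w_G}z_G\cdot\mu_t=(z_G\mu)_t$. Otherwise this product is a combination of basis elements $\nu_t$ whose coefficients are constants times positive powers of $t$. Thus the matrix $L(t)$ of multiplication by $\ell_t$ is polynomial in $t$. Its value $L(0)$ sends $\mu$ to the sum of those monomials $z_G\mu$ that are standard.

Let $\mu$ have type $S$, and suppose that $z_G\mu$ is standard. If $G\in S\cup\{E\}$, then $z_G\mu$ has type $S$. Otherwise it has type $S\cup\{G\}$. Therefore $L(0)$ is triangular with respect to \eqref{eqblocks}, when the blocks are ordered by $|S|$, and it acts on the diagonal block $B_S$ as $\lambda_S$.

It follows that $L(0)^j$ is injective, respectively surjective, in degree $i$. A maximal minor that is nonzero at $t=0$ is nonzero for all but finitely many $t$. So $\ell_t^j$ has the required property for some $t\neq0$, and this property is open in $\ell$.
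\end{proof}

\begin{prop}\label{proppos}
The ring $A$ has HL if $d\leq p+1$ or $(p,d)=(2,5)$. It has WL if $d\leq2p+2$.
\end{prop}
\begin{proof}
By Lemma \ref{lemdeg}, it is enough to check the property for each $\lambda_S$. Put $k=|S|$ and $D=d-2k$.

If $d\leq p+1$, then $k=0$ or $D<p$, and Lemma \ref{lemCI}(1) applies. If $d\leq2p+2$, then $k\leq1$ or $D\leq2p-2$, and Lemma \ref{lemCI}(2) applies.

For $(p,d)=(2,5)$, the only blocks not covered by Lemma \ref{lemCI}(1) have $k=1$ and $D=3$. For them, $\lambda_S^3\neq0$ because all the numbers $\binom3a$ are odd. The map $\lambda_S:B_S^1\to B_S^2$ is bijective by Lemma \ref{lemCI}(2).
\end{proof}

\section{The Frobenius map and proofs of the thresholds}\label{secneg}

We now find classes of small degree that are killed by a fixed power of every linear form.

\begin{lemma}\label{lemjoin}
Let $F,H\in\G$ satisfy $H\not\subseteq F$ and $H\vee F\in\G$. Then $z_Fh_H=z_Fh_{H\vee F}$.
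\end{lemma}
\begin{proof}
The difference $h_H-h_{H\vee F}$ is the sum of the $z_C$ with $C\supseteq H$ and $C\not\supseteq F$. Such a flat $C$ is incomparable with $F$. Both $C$ and $H\vee F$ contain $H$, so $C\vee F=C\vee(H\vee F)$ lies in $\G$ by (N1). Thus $\{C,F\}$ is not nested, and $z_Fz_C=0$.
\end{proof}

\begin{lemma}\label{lemfrob}
Let $q$ be a power of $p$. Let
\[ \emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k\subsetneq F_{k+1}=E \]
be a chain whose nonempty members lie in $\G$, with $\rk F_j-\rk F_{j-1}\leq q$ for all $j$. Then
\[ z_{F_1}\cdots z_{F_k}\,\ell^q=0\qquad\text{for every }\ell\in A^1. \]
\end{lemma}
\begin{proof}
Write $\ell=\sum_Hc_Hh_H$, so that $\ell^q=\sum_Hc_H^qh_H^q$. It suffices to show that each $h_H^q$ kills $z_{F_1}\cdots z_{F_k}$. Let $j$ be minimal with $H\subseteq F_j$.

If $j=1$, then $\rk H\leq q$, and $h_H^q=0$ by \eqref{eqrel}. Suppose $j>1$, and put $F=F_{j-1}$. Then $H\not\subseteq F$ and $H\vee F\subseteq F_j$, so
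\[ 0<\rk(H\vee F)-\rk F\leq q. \]
If $H\vee F\in\G$, then Lemma \ref{lemjoin} and \eqref{eqrel} give $z_Fh_H^q=z_Fh_{H\vee F}^q=0$. Otherwise $\{H,F\}$ is a nested antichain. By (N2) we then have $\rk H=\rk(H\vee F)-\rk F\leq q$, and again $h_H^q=0$.
\end{proof}

\begin{prop}\label{propneg}
Let $\G$ be flagged, let $q>1$ be a power of $p$, and let $k\geq0$ satisfy $d+1\leq(k+1)q$.
\begin{enumerate}
\item If $2k+q\leq d$, then $A$ fails HL.
\item If $2k+2q-1\leq d$, then $A$ fails WL.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases $2k+1\leq d+1\leq(k+1)q$. So we can write $d+1=e_1+\dots+e_{k+1}$ with $2\leq e_j\leq q$ for $j\leq k$ and $1\leq e_{k+1}\leq q$. From a complete flag in $\G$, select the flats $F_j$ of rank $e_1+\dots+e_j$, for $j\leq k$.

The monomial $x=z_{F_1}\cdots z_{F_k}$ is standard, so it is nonzero. By Lemma \ref{lemfrob}, $x\ell^q=0$ for every $\ell$. In case (1), it follows that $x$ lies in the kernel of $\ell^{d-2k}$. In case (2), the last nonzero element of $x,x\ell,\dots,x\ell^{q-1}$ lies in the kernel of $\ell$. Its degree $i$ satisfies $2i+1\leq2k+2q-1\leq d$.
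\end{proof}

We will apply the proposition with the largest permitted $k$. For HL, take $k=\lfloor(d-q)/2\rfloor$. Then $d+1\leq2k+q+2$, so the hypothesis $d+1\leq(k+1)q$ holds as soon as
\begin{equation}\label{eqHL}
k(q-2)\geq2.
\end{equation}
For WL, take $k=\lfloor(d+1)/2\rfloor-q$. Then $d+1\leq2k+2q+1$, so the hypothesis holds as soon as
\begin{equation}\label{eqWL}
k(q-2)\geq q+1.
\end{equation}

\thmmain*
\begin{proof}
Sufficiency is Proposition \ref{proppos}. For necessity take $q=p$. If $d\geq p+2$, then $k\geq1$ in \eqref{eqHL}, and that inequality holds. If $d\geq2p+3$, then $k\geq2$ in \eqref{eqWL}. That inequality holds because $2(p-2)\geq p+1$ for $p\geq5$.
\end{proof}

\thmsmall*
\begin{proof}
The positive statements are Proposition \ref{proppos}.

For $p=2$ take $q=4$. Then \eqref{eqHL} holds for $d\geq6$, and \eqref{eqWL} holds for $d\geq13$. For $d=11$, apply Proposition \ref{propneg}(2) with $k=2$.

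For $p=3$ take $q=3$. Then \eqref{eqHL} holds for $d\geq7$, and \eqref{eqWL} holds for $d\geq13$. For $d=5$, apply Proposition \ref{propneg}(1) with $k=1$. For $d=11$, apply Proposition \ref{propneg}(2) with $k=3$.
\end{proof}

\section{Hard Lefschetz in degree one}

From now on $A=\ch(M)$ and $r=\rk M$. The classes $z_G$ with $\rk G\geq2$ form a basis of $A^1$. By Poincar\'e duality, $\ell^{r-3}:A^1\to A^{r-2}$ is bijective if and only if the form $\deg(\ell^{r-3}ab)$ on $A^1$ is nondegenerate.

\begin{lemma}\label{lemlucas}
Let $m\geq0$, and consider the numbers $\binom m0,\dots,\binom mm$.
\begin{enumerate}
\item None of them is divisible by $p$ if and only if $m+1\in\mathcal N_p$.
\item If $m+1\notin\mathcal N_p$ and $m+2\notin\mathcal N_p$, then two consecutive ones are divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lucas' theorem, $p\mid\binom mi$ exactly when some base $p$ digit of $i$ exceeds the corresponding digit of $m$. This happens for no $i\leq m$ exactly when all digits of $m$ except the leading one equal $p-1$. This proves (1).

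In (2) we have $m\geq p$. Suppose that a nonleading digit of $m$ in a position $j\geq1$ is less than $p-1$. Then take $i=(p-1)p^j$ and $i+1$. Suppose next that the last digit is less than $p-2$. Then take $i=p-2$ and $i+1$. If neither happens, then $m+1$ or $m+2$ lies in $\mathcal N_p$.
\end{proof}

\thmone*
\begin{proof}
Put $m=r-3$.

(1) Only blocks with $|S|\leq1$ contribute to $A^1$ and $A^{r-2}$. The block with $S=\emptyset$ has one variable and satisfies HL. A block with $|S|=1$ has two variables and top degree $m$. In it, $\lambda_S^m$ is a coefficient $\binom ma$ times the top monomial. This is nonzero by Lemma \ref{lemlucas}, so Lemma \ref{lemdeg} applies.

For the other two parts, let $F$ be a flat of rank $s$ with $2\leq s\leq r-2$. For $y\in A^1$ write $\varphi_F(y)=y_1\otimes1+1\otimes y_2$, and use the same notation for $\ell$. The two tensor factors have top degrees $s-1$ and $r-s-1$. Hence Proposition \ref{proppull} gives
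\begin{equation}\label{eqpair}
\deg(z_F\ell^my)=\binom m{s-2}\deg(y_1\ell_1^{s-2})\deg(\ell_2^{r-s-1})+\binom m{s-1}\deg(\ell_1^{s-1})\deg(y_2\ell_2^{r-s-2}).
\end{equation}

(3) By Lemma \ref{lemlucas}, we can choose $s$ so that both binomial coefficients in \eqref{eqpair} vanish in $K$. Poincar\'e duality then gives $z_F\ell^m=0$ for every $\ell$, while $z_F\neq0$.

(2) Let $M$ be the projective geometry. By Lemma \ref{lemlucas} and the symmetry of binomial coefficients, there is an $s$ with
\[ p\ \Big|\ \binom m{s-2},\qquad \frac{r+1}2\leq s\leq r-2. \]
Let $F$ be any flat of rank $s$. For a flat $H$ of $M_F$, let $n(H)$ be the number of rank one flats of $M_F$ in $H$. Eliminating the variables of rank one, we get
\[ \beta_{M_F}=\sum_{\rk H\geq2}(1-n(H))\,z_H. \]
This is zero in characteristic $p$, since $n(H)=1+p+\dots+p^{\rk H-1}$. So Proposition \ref{proppull} shows that $y_2=0$ for $y=z_G$ whenever $\rk G\leq s$. By \eqref{eqpair}, the class $z_F\ell^m$ is orthogonal to all these $z_G$.

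Let $W_j$ be the number of flats of rank $j$. By Poincar\'e duality, the $W_s$ classes $z_F\ell^m$ lie in a space of dimension $W_{s+1}+\dots+W_r$. For $s\leq j<r$ we have $r-j\leq j-1$, and therefore
\[ \frac{W_{j+1}}{W_j}=\frac{p^{r-j}-1}{p^{j+1}-1}<\frac1{p^2}\leq\frac14. \]
Thus $W_{s+1}+\dots+W_r<W_s$, and $\ell^m$ is not injective on $A^1$.
\end{proof}

\corall*
\begin{proof}
Theorems \ref{thm1} and \ref{thm2} decide all cases except $(p,r)=(2,5)$ and $(3,7)$. In these two, HL fails for the projective geometry by Theorem \ref{thm4}(2), since $3\notin\mathcal N_2$ and $5\notin\mathcal N_3$.
\end{proof}

It remains to treat rank five in characteristic two.

\thmfive*
\begin{proof}
Since $z_E^4\neq0$, we have $\ell^4\neq0$ for generic $\ell$. So HL holds if and only if the form $Q(a,b)=\deg(\ell^2ab)$ on $A^1$ is nondegenerate for some $\ell$. We use the letters $G,L,P$ for flats of ranks $2,3,4$. Write $\ell=\sum_Hc_Hh_H$ and $u_H=c_H^2$. Since $h_G^2=0$, we have
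\[ Q=\sum_{\rk H\geq3}u_HQ_H,\qquad Q_H(a,b)=\deg(h_H^2ab). \]
The determinant of $Q$ is a polynomial in the $u_H$. It is nonzero as such if and only if it is nonzero as a polynomial in the $c_H$. We may therefore treat the $u_H$ as independent variables.

\smallskip
\textit{Step 1: the rows indexed by flats of rank three.}
By Lemma \ref{lemjoin} and \eqref{eqrel}, we have $z_Lh_H^2=0$ for $H\neq L$. Hence
\begin{equation}\label{eqrow}
Q(z_L,b)=u_L\gamma_L(b),\qquad\text{where }\ \gamma_L(b)=\deg(z_Lh_L^2b).
\end{equation}
Let $n_L$ be the number of hyperplanes containing $L$. We claim that
\begin{equation}\label{eqgamma}
\gamma_L(z_E)=1,\qquad \gamma_L(z_P)=1\ \text{ for }P\supset L,\qquad \gamma_L(z_L)=n_L+1,
\end{equation}
and that $\gamma_L$ vanishes on the other basis elements.

The vanishing follows from the incomparability relations and from $z_Gh_L=0$ for $G\subset L$. The relations \eqref{eqrel} also give $z_Pz_E=0$ and $z_Lz_E^2=0$. Consequently
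\[ z_Lh_L^2z_E=z_L^3z_E,\qquad 0=h_L^3z_E=z_L^3z_E+z_E^4, \]
so $\gamma_L(z_E)=1$. For $P\supset L$, the relation $z_Lh_P=0$ gives $\gamma_L(z_P)=\gamma_L(z_E)$. Finally, $h_L^3=0$ gives $\gamma_L(h_L)=0$, which determines $\gamma_L(z_L)$.

\smallskip
\textit{Step 2: failure of HL.}
Suppose that a family $\mathcal O$ as in the statement exists. Counting incidences with hyperplanes gives
\[ |\mathcal O|\equiv\sum_{L\in\mathcal O}n_L\equiv0\pmod2. \]
Thus $\sum_{L\in\mathcal O}\gamma_L=0$ by \eqref{eqgamma}. By \eqref{eqrow}, the form $Q$ is degenerate for every $\ell$.

\smallskip
\textit{Step 3: the converse.}
Suppose that no such family exists. This means that the incidence matrix $J$, with rows indexed by odd flats and columns by hyperplanes, has independent rows over $\mathbb F_2$. Specialize
\[ u_E=1,\qquad u_P=tv_P,\qquad u_L=s, \]
where $s$, $t$ and the $v_P$ are indeterminates. Put $V=\operatorname{diag}(v_P)$.

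Let $C$ be the span of $z_E$, the $z_G$ and the $z_P$, and let $N$ be the matrix of $Q_E+t\sum_Pv_PQ_P$ on $C$. On the elements $z_E$ and $z_G$, the form $Q_E$ has the identity matrix. This follows from incomparability, from $z_Gz_E^3=0$, and from
\[ 0=h_G^2z_E^2=z_G^2z_E^2+z_E^4. \]
Also $Q_E(z_P,-)=0$. For $P'\neq P$, Lemma \ref{lemjoin} gives $z_{P'}h_P=z_{P'}z_E=0$. Moreover $Q_P(z_P,z_P)=\deg(z_P^4)=1$, because $0=h_P^4=z_P^4+z_E^4$. Therefore
\[ N=\begin{pmatrix}I+O(t)&O(t)\\O(t)&tV\end{pmatrix}. \]
Dividing the second block column by $t$, we see that $N$ is invertible and that
\begin{equation}\label{eqinv}
tN^{-1}\big|_{t=0}=\begin{pmatrix}0&0\\0&V^{-1}\end{pmatrix}.
\end{equation}

Let $\Gamma$ be the matrix of the functionals $\gamma_L$ on $C$, and let $\Gamma_o$ consist of its rows indexed by odd flats. Put $\Lambda=\operatorname{diag}(n_L+1)$. Listing the $z_L$ first, the matrix of $Q$ is
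\[ \begin{pmatrix}s\Lambda&s\Gamma\\s\Gamma^T&N+O(s)\end{pmatrix}. \]
The Schur complement of the lower right block is $s\bigl(\Lambda+s\Gamma N^{-1}\Gamma^T+O(s^2)\bigr)$. The diagonal entries of $\Lambda$ are $0$ at the odd flats and $1$ elsewhere. Divide all rows of the Schur complement by $s$, divide the odd rows by $s$ once more, and set $s=0$. This shows that $Q$ is nondegenerate provided that $\Gamma_oN^{-1}\Gamma_o^T$ is.

By \eqref{eqgamma} and \eqref{eqinv}, the matrix $t\Gamma_oN^{-1}\Gamma_o^T$ specializes at $t=0$ to $JV^{-1}J^T$. The Cauchy--Binet formula gives
\[ \det(JV^{-1}J^T)=\sum_T\det(J_T)^2\prod_{P\in T}v_P^{-1}, \]
where $J_T$ runs over the maximal square submatrices of $J$. The monomials in this sum are distinct. At least one coefficient is nonzero, because the rows of $J$ are independent. Hence $Q$ is nondegenerate for generic $\ell$.
\end{proof}

\end{document}
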